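# Coherent Spin Rotation and Net Polarization of Relic Neutrinos in Astrophysical Magnetic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The helicity flip of relic Dirac neutrinos in astrophysical magnetic fields has been estimated as a random walk. Its effect on capture by unpolarized tritium is quadratic in the magnetic moment and vanishes for slow neutrinos. We show that in a large-scale primordial field the rotation is coherent, from the end of refraction by the plasma until the field enters the horizon, and we derive it in closed form. For a picogauss field with megaparsec coherence the flip probability is $7\times10^3$ times the published estimate. We also derive the net spin polarization of the neutrino background, which is linear in the moment and affects capture on polarized tritium without velocity suppression. Its galactic part is proportional to the vector potential at Earth. A scale-invariant cosmic field of 0.1 nG modulates the capture of 0.05 eV neutrinos by nearly one percent even for the standard model moment.

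---

The neutrinos released about one second after the big bang still fill the universe, and the leading proposal for observing them is capture on tritium [1–3]. They were released with negative helicity. If they are Dirac particles they have diagonal magnetic moments [4], so their spins today record the magnetic fields through which they have passed. We calculate here that record and its effect on the capture rate.

Baym and Peng [5] treated the rotation of the spin as a random walk through galactic and cosmic fields, and separately studied the effect of gravity [6]. For a cosmic field of $10^{-12}$ G with coherence length 1 Mpc they found a mean square rotation $\langle\theta^2\rangle\simeq2\times10^{27}(\mu_\nu/\mu_B)^2$. For small angles, the capture rate of neutrinos of speed $v$ changes by a fraction of order $v\langle\theta^2\rangle/2$. Liao and Farrar [7] followed spins numerically through a model of the Milky Way field, and pointed out that the rotation makes the rate on a polarized target [8] depend on the target's orientation. For $\mu_\nu\gtrsim3\times10^{-14}\mu_B$ they found modulations that are mostly of order a percent. Alok et al. [9] counted precession cycles after decoupling in a primordial field with an assumed power-law decay, taking 100 cycles as the condition for equalizing the helicities.

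Precession in the early universe has also been studied for its effect on nucleosynthesis [10–12]. From that work we take the observation that the precession and expansion rates scale alike in the radiation era, together with the description of refraction and collisions.

We obtain three results:

1. The cosmic flip probability is given by a closed kernel for any large-scale spectrum. This includes helical spectra, and scale-invariant spectra, for which the random-walk formula diverges. The rotation reaches a radian at a value of $\mu_\nu B$ about 80 times smaller than in Ref. [5], and several hundred times smaller than the criterion of Ref. [9] requires.
2. The net polarization follows analytically at first order in $\mu_\nu$, for both galactic and cosmic fields. The cosmic part can reach a percent for moments near $10^{-20}\mu_B$.
3. For a uniform field and a power-law refractive potential, the polarization follows to all orders, and saturates at $\pi/4$.

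We consider diagonal moments, straight trajectories, and an initially isotropic background, and set $\hbar=c=1$.

Each mass state has today the momentum distribution $1/(e^{p/T_{\nu0}}+1)$, with $T_{\nu0}=1.676\times10^{-4}$ eV. The thermal averages we need are $\langle p\rangle_T=3.15\,T_{\nu0}$ and $\langle1/p\rangle_T=\pi^2/[18\zeta(3)T_{\nu0}]$. The standard model with Dirac masses gives $\mu_\nu=3.2\times10^{-21}m_{-2}\,\mu_B$, where $m_{-2}$ is the mass in units of $10^{-2}$ eV [4]. The XENON1T excess that motivated Ref. [5] was not confirmed by XENONnT, which finds $\mu_\nu<6.4\times10^{-12}\mu_B$ [13]. As an angular frequency, $\mu_B=8.79\times10^6\ {\rm s^{-1}G^{-1}}$.

Let $\vec s$ be twice the mean spin in the neutrino rest frame, and let $\parallel$ and $\perp$ refer to the direction of motion $\hat p$. The spin obeys [5,12]

$$
\frac{d\vec s}{dt}=\vec s\times\Big[2\mu_\nu\big(\vec B_\perp+\vec B_\parallel/\gamma\big)+V\hat p\Big]-\Gamma\,\vec s_\perp . \tag{1}
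$$

Here $\gamma$ is the Lorentz factor, $V$ is the refractive energy of a left-handed neutrino, and $\Gamma$ is half its collision rate. The last two matter only while the neutrino is ultrarelativistic.

Take $\hat p$ along $z$, and write $s_-=s_x-is_y$ and $B_-=B_x-iB_y$. To first order in $\mu_\nu$ we may set $s_\parallel=-1$, so that $\dot s_-=(iV-\Gamma)s_-+2i\mu_\nu B_-$. At the present time $t_0$ the solution is $s_-=2i\mu_\nu\int dt\,B_-e^{i\Phi-\tau}$, or

$$
\vec s_\perp=-2\mu_\nu\int^{t_0}dt\,e^{-\tau}\big(\hat p\times\vec B\,\cos\Phi+\vec B_\perp\sin\Phi\big), \tag{2}
$$

where $\Phi(t)=\int_t^{t_0}V\,dt'$ and $\tau(t)=\int_t^{t_0}\Gamma\,dt'$.

The rotation angle is $\theta=|\vec s_\perp|$, and the flip probability is $\theta^2/4$. Collisions add to this probability the positive term $\frac12\int\Gamma s_\perp^2dt$, which we omit. The net polarization $\vec{\mathcal P}$ is the average of $\vec s$ over $\hat p$. Since the unperturbed spin averages to zero, $\vec{\mathcal P}$ is at first order the average of Eq. (2).

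We begin with the Milky Way, where $V$ and $\Gamma$ are negligible. A neutrino arriving from the direction $\hat r=-\hat p$ has $\vec s_\perp=(2\mu_\nu/v)\int_0^\infty dr\,\hat r\times\vec B(\vec r\,)$. Averaging over $\hat r$ turns the line integral into a volume integral. With $\hat r/r^2=-\nabla(1/r)$ and an integration by parts,

$$
\vec{\mathcal P}_g=\frac{2\mu_\nu}{v}\int\frac{d^3r}{4\pi}\,\frac{\hat r\times\vec B}{r^2}
=\frac{2\mu_\nu}{v}\int\frac{d^3r}{4\pi}\,\frac{\nabla\times\vec B}{r}
=\frac{2\mu_\nu}{v}\,\vec{\mathcal A}, \tag{3}
$$

where $\vec{\mathcal A}$ is the Coulomb-gauge vector potential at Earth. Equation (3) holds for any static localized field, with no assumption about its statistics. At this order the whole Galactic field enters the polarization through one vector.

The vector potential is weighted toward large scales. For a field parallel to the disk and depending only on the height $Z$, Eq. (3) gives $\vec{\mathcal A}=\frac12\int dZ\,{\rm sgn}(Z)\,\hat Z\times\vec B$. The toroidal halo field is of order $1\,\mu$G, extends over kiloparsecs, and reverses across the disk [14]. Its two halves therefore add, and we adopt $1\,\mu{\rm G\,kpc}$ as the order of magnitude of $\mathcal A$.

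Next we consider cosmic fields. In terms of the conformal time $u$, with $dt=a\,du$, the scale factor for radiation and matter is

$$
a=H_ru\,(1+u/u_m),
$$

where $H_r=H_0\sqrt{\Omega_r}=2.10\times10^{-20}\,{\rm s^{-1}}$ and $u_m=4a_{eq}/H_r=545$ Mpc for $a_{eq}=1/3400$. From here on $\vec B$ is the comoving field, and the physical field is $\vec B/a^2$. In the radiation era a transverse field precesses the spin by the same angle in every $e$-fold of expansion,

$$
\kappa=\frac{2\mu_\nu B}{H_r}=8.4\times10^{14}\,\frac{\mu_\nu}{\mu_B}\,\frac{B}{10^{-12}\,{\rm G}} . \tag{4}
$$

A mode outside the horizon is frozen, and the neutrino has not yet crossed one wavelength of it. Successive $e$-folds therefore add coherently.

Refraction determines when this accumulation starts. Below 1 MeV the vacuum splittings $\Delta m^2/2p$ exceed the potentials by a factor of several hundred or more, so each mass state $i$ propagates separately, with [12,15]

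$$
V=\frac{\sqrt2\,G_Fn_{B0}\,c_i}{a^3}-\frac{7\sqrt2\,\pi^2G_FT_{\nu0}^4\,p\,f_i}{45M_Z^2\,a^5}. \tag{5}
$$

Here $p$ is the present momentum, $n_{B0}=2.5\times10^{-7}\,{\rm cm^{-3}}$, and

$$
c_i=|U_{ei}|^2Y_e-\tfrac12Y_n+4Y_\nu,\qquad f_i=1+2|U_{ei}|^2M_Z^2/M_W^2 .
$$

The $Y$ are the net numbers per baryon of electrons, neutrons, and each neutrino flavor. Integrating Eq. (5) for $u\ll u_m$ gives

$$
\Phi=\frac{u_V}{u}-\frac{u_T^3}{3u^3},\qquad
u_V=1.07\,c_i\ {\rm kpc},\qquad
u_T=0.21\Big(\frac{f_i\,p}{\langle p\rangle_T}\Big)^{1/3}{\rm kpc}. \tag{6}
$$

The damping rate $\Gamma$ scales as the second term of Eq. (5) and is at most about 2% of it [12]. It only gives $u_T^3$ a small imaginary part, which we drop.

A relativistic neutrino is at $\vec x=-\hat p\,r(u)$, with $r=D-u$, where $D$ is the total comoving distance it travels. A Fourier mode with $q=\vec k\cdot\hat p$ then contributes $s_-=(2i\mu_\nu/H_r)B_-(\vec k)e^{-iqD}I(q)$, where

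$$
I(q)=\int_0^\infty\frac{du}{u}\,W(u)\,e^{iqu},\qquad W=\frac{e^{i\Phi}}{1+u/u_m}. \tag{7}
$$

Extending the integral past the present and ignoring dark energy changes $I$ by about 0.04 at most. The period after the neutrino becomes nonrelativistic carries a weight $2(a_{eq}m_\nu/p)^{1/2}\lesssim0.3$ for $m_\nu\le0.05$ eV. Both are small compared with $|I|$, which will lie between about 5 and 14.

To find $I(0)$ we split the integral at a time $U$ with $|u_V|,u_T\ll U\ll u_m$. The late part is $\ln(u_m/U)$. In the early part we put $\xi=u_T/u$, so that $\Phi=z\xi-\xi^3/3$ with $z=u_V/u_T$, and rotate the contour to $\arg\xi=-\pi/6$. The small arc at $|\xi|=u_T/U$ gives $-i\pi/6$. On the rotated ray the integrand is $\xi^{-1}\exp(ze^{i\pi/3}\xi-\xi^3/3)$, which we integrate term by term in $z$. The result is

$$
I(0)=L_m+i\chi,\qquad L_m=\ln(u_m/u_*),
$$

where the real constants $u_*$ and $\chi$ are given by the everywhere convergent series

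$$
\ln\frac{u_T}{u_*}+i\chi=\frac{\ln3-\gamma_E}{3}-\frac{i\pi}{6}
+\frac13\sum_{n=1}^\infty\frac{\Gamma(n/3)}{n!}\big(3^{1/3}e^{i\pi/3}z\big)^n . \tag{8}
$$

Here $\gamma_E$ is Euler's constant. For $|z|\gg1$ the early integral is instead simply the exponential integral $E_1(-iu_V/U)$, so that $u_*=e^{\gamma_E}|u_V|$ and $\chi=(\pi/2)\,{\rm sgn}\,c_i$.

The early history thus enters only through a starting time $u_*$ and a constant $\chi$. For $\nu_1$, which dominates capture, and $Y_\nu=0$, we have $z\simeq2$. Then $u_*\simeq0.6$ kpc, $\chi\simeq2.3$, and $L_m\simeq13.7$, the values used below [16].

In the difference $I(q)-I(0)$ the factor $e^{iqu}-1$ suppresses early times. Since $|e^{i\Phi}-1|\le\min(2,|\Phi|)$ and $|e^{iqu}-1|\le\min(2,|q|u)$, setting $\Phi=0$ in this difference makes an error of order $|q|u_*\ln(1/|q|u_*)$. The remaining integral is standard, and for $|q|u_*\ll1$

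$$
I(q)=\ln\frac{1}{|q|u_*}-\gamma_E+i\Big(\chi+\frac\pi2\,{\rm sgn}\,q\Big)-e^{-iqu_m}E_1(-iqu_m). \tag{9}
$$

The last term falls as $1/|q|u_m$ at large $|q|$, and restores $I(0)$ as $q\to0$.

A statistically homogeneous and isotropic field has

$$
\langle B_i(\vec k)B_j^*(\vec k')\rangle=(2\pi)^3\delta(\vec k-\vec k')\,\frac{P_B(k)}2\big(\delta_{ij}-\hat k_i\hat k_j-i\eta\,\epsilon_{ijl}\hat k_l\big),
$$

where $\eta(k)$, between $-1$ and 1, is the fractional magnetic helicity. The power in $B_-$ is then $\frac12P_B(1+x^2+2\eta x)$, with $x=\hat k\cdot\hat p$. In terms of the power per logarithmic interval, $\Delta_B^2=k^3P_B/2\pi^2$,

$$
\langle\theta^2\rangle_c=\Big(\frac{2\mu_\nu}{H_r}\Big)^2\int\frac{dk}{k}\,\Delta_B^2\,K(k),\qquad
K=\frac14\int_{-1}^1dx\,(1+x^2+2\eta x)\,|I(kx)|^2 . \tag{10}
$$

For $u_*\ll1/k\ll u_m$ we drop the last term of Eq. (9). With the normalized weight $\frac38(1+x^2)$, the quantity $-\ln|x|$ has mean $5/6$ and variance $31/36$. The part of $|I|^2$ odd in $x$ is $\pi\chi\,{\rm sgn}\,x$. Hence

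$$
K(k)=\frac23\left[\Big(\ln\frac1{ku_*}-\gamma_E+\frac56\Big)^2+\chi^2+\frac{\pi^2}4+\frac{31}{36}+\frac{3\pi}4\,\eta\chi\right]. \tag{11}
$$

For $ku_m\ll1$ the kernel levels off at $\frac23(L_m^2+\chi^2)$. Magnetic helicity, which drops out when refraction is neglected [5], contributes through $\chi$. Every mode makes a nonnegative contribution to $\langle\theta^2\rangle$, so keeping only the modes with $ku_*\ll1$ gives a lower bound, whatever the field does on smaller scales.

We now apply Eq. (11) to the present-day spectrum of Ref. [5]. It has $\Delta_B^2\propto k^5$ below $k_*=2\pi/{\rm Mpc}$ and $\Delta_B^2\propto k^{-2/3}$ above, with rms strength $B_0$. Over this spectrum $\ln(k/k_*)$ has mean 1.3 and variance 2.29, and for $\eta=0$ the bracket in Eq. (11) averages to 31.5. Discarding the modes with $ku_*>0.1$ removes 4% of this, leaving

$$
\langle\theta^2\rangle_c\simeq1.4\times10^{31}\Big(\frac{B_0}{10^{-12}\,{\rm G}}\Big)^2\Big(\frac{\mu_\nu}{\mu_B}\Big)^2 . \tag{12}
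$$

This is $7\times10^3$ times Eq. (20) of Ref. [5]. A factor $(2\pi)^2$ arises because that equation was evaluated with $\mu_B=1.40$ MHz/G, an ordinary frequency. The remaining factor of about 180 reflects the coherence of the rotation. In Ref. [5] the comoving coherence length is scaled as $a^{1/2}$, which places it inside the horizon at decoupling. A picogauss field, however, can rearrange itself only over its Alfvén crossing length, about 0.1 kpc [17]. Its megaparsec structure is frozen, and at decoupling was far outside the horizon.

The rotation (12) reaches order unity at $\kappa\simeq0.2$. For comparison, the criterion of Ref. [9] amounts to $\kappa\gtrsim150$. A large-scale field thermalizes right-handed neutrinos before nucleosynthesis only if $\mu_\nu B\gtrsim10^{-6}\mu_B\,$G at 1 MeV [12], that is, $\kappa\gtrsim25$. Large relic spin rotation therefore sets in two orders of magnitude below this bound.

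For a scale-invariant spectrum, as inflation may produce, $\Delta_B$ is constant. The microwave background limits such fields at the nanogauss level [18]. We evaluate $\kappa$ with $B=\Delta_B$ and take an infrared cutoff $k_0$. The leading logarithms of Eq. (10) are

$$
\langle\theta^2\rangle_c\simeq\frac23\kappa^2\Big(\frac{L_m^3}3+L_m^2\ln\frac1{k_0u_m}\Big)\simeq10^3\kappa^2, \tag{13}
$$

where the number is for $1/k_0=14$ Gpc, the present horizon.

The cosmic field also produces a net polarization. For a transverse mode, the averages over $\hat p$ needed in Eq. (2) are

$$
\overline{\hat p\,e^{-i\vec k\cdot\hat pr}}=-ij_1(kr)\,\hat k,\qquad
\overline{\vec B_\perp e^{-i\vec k\cdot\hat pr}}=\Big[j_0(kr)-\frac{j_1(kr)}{kr}\Big]\vec B .
$$

We now allow any mass, taking $r(u)=\int_u^{u_0}v\,du'$, with $u_0$ the present conformal time, and $r=0$ beyond $u_0$. The mode contributes $(2\mu_\nu/H_r)(F_1\,i\hat k\times\vec B-F_0\vec B)$ to $\vec{\mathcal P}$, where

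$$
F_1=\int\frac{du}u\,{\rm Re}\,W\,j_1(kr),\qquad
F_0=\int\frac{du}u\,{\rm Im}\,W\Big[j_0(kr)-\frac{j_1(kr)}{kr}\Big].
$$

Since $i\hat k\times\vec B=\pm\vec B$ for the two magnetic helicities,

$$
\langle\mathcal P^2\rangle_c=\Big(\frac{2\mu_\nu}{H_r}\Big)^2\int\frac{dk}k\,\Delta_B^2\,\big(F_1^2+F_0^2-2\eta F_0F_1\big). \tag{14}
$$

For a nonhelical scale-invariant field we bound Eq. (14) from below by its first term. The Weber–Schafheitlin integral [19] gives, for $\rho=r'/r\le1$,

$$
\int_0^\infty\frac{dk}k\,j_1(kr)j_1(kr')=\frac\rho3\,{}_2F_1\big(1,-\tfrac12;\tfrac52;\rho^2\big)\ge\frac\rho4\ge\frac{rr'}{4D^2}. \tag{15}
$$

The first inequality holds because all terms of the hypergeometric series after the first are negative, so the function decreases to its value $3/4$ at $\rho=1$. The second uses $r\le D$.

The weight ${\rm Re}\,W\,du/u$ is positive except at $u\lesssim u_*$. Over the interval $u<10u_*$, however, $r$ equals $D$ to a few parts in $10^6$, so that interval acts as a single point with positive net weight $\simeq\ln10$. We may thus integrate Eq. (15) against the weight in both variables. Using $r\ge\max(D-u,0)$, we find

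$$
\mathcal P_{\rm rms}\ge\frac\kappa2\left[L_m-\frac{u_m}D\ln\Big(1+\frac D{u_m}\Big)-\ln\Big(1+\frac{u_m}D\Big)\right]\gtrsim6.5\,\kappa . \tag{16}
$$

The last step holds for $D\ge2$ Gpc, which includes neutrinos of mean momentum with $m_\nu\le0.05$ eV. The polarization is large because most of the rotation is acquired in a thin shell of radius $D$, on which modes with $kD\sim1$ do not average out.

For a uniform field we can go beyond perturbation theory. Suppose that the first term of Eq. (5) dominates, with $c_i>0$, and that $\kappa(a_{eq}m_\nu/p)^{1/2}\ll1$, so that precession ends while the neutrino is relativistic. Let $\alpha$ be the angle between $\hat p$ and $\vec B$, and set $\kappa_\perp=\kappa\sin\alpha$ and $y=u_V/u$. Without collisions, Eq. (1) is equivalent in the radiation era to

$$
2iy\,\frac{d\psi_\pm}{dy}=\pm\kappa_\perp\psi_\pm+y\,\psi_\mp , \tag{17}
$$

where $\psi_\pm$ are the amplitudes for spin along $\pm\vec B_\perp$. This is Demkov's two-level problem [20]. The Bessel recursion relations show that one solution is

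$$
\psi_+=\sqrt y\,J_\lambda(y/2),\qquad \psi_-=-i\sqrt y\,J_{\lambda+1}(y/2),\qquad \lambda=-\tfrac12(1+i\kappa_\perp).
$$

At late times, $y\to0$, only $\psi_+$ survives. At early times, $y\to\infty$, the amplitudes for helicity $\pm1$ are $\psi_+\pm\psi_-\propto e^{\mp iy/2}e^{\pm\pi\kappa_\perp/4}$. By unitarity, a neutrino that starts with negative helicity ends with spin along $+\vec B_\perp$ with probability $1/(1+e^{\pi\kappa_\perp})$.

The mean spin along $\vec B_\perp$ is therefore $-\tanh(\pi\kappa_\perp/2)$, and later precession about $\vec B_\perp$ preserves it. The other two components depend only on $\sin\alpha$, and their contributions cancel between $\hat p$ and $-\hat p$. Reversing the sign of $V$ interchanges the two helicities. Thus

$$
\vec{\mathcal P}=-\frac{{\rm sgn}\,c_i}{2}\,\hat B\int_0^\pi d\alpha\,\sin^2\!\alpha\,\tanh\Big(\frac{\pi\kappa}2\sin\alpha\Big). \tag{18}
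$$

If the second term of Eq. (5) dominates instead, the substitution $y=u_T^3/3u^3$ gives Eq. (18) with $\kappa\to\kappa/3$ and ${\rm sgn}\,c_i\to-1$.

At small $\kappa$ both cases reduce to $\vec{\mathcal P}=-\frac23\chi\kappa\hat B$, with $\chi=\pm\pi/2$ and $-\pi/6$ respectively. This agrees with the $k\to0$ limit of $F_0$ and with the two limits of Eq. (8). At large $\kappa$, $|\mathcal P|\to\pi/4$. A strong uniform field thus erases the mean helicity while leaving the spins 79% aligned along its axis.

These spin states can be probed through $\nu_e+{}^3{\rm H}\to{}^3{\rm He}+e^-$. In a $V-A$ interaction the squared amplitude depends on the neutrino only through $p^\mu-m_\nu S^\mu$, and linearly, where

$$
S^\mu=(\gamma vs_\parallel,\ \gamma s_\parallel\hat p+\vec s_\perp)
$$

is the spin four-vector. The known rate for helicity states [3,8] therefore fixes the rate for any spin. Integrated over electron directions, on a target with polarization $\vec\Pi$, it is proportional to

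$$
1-vs_\parallel+b\,\vec\Pi\cdot\big(v\hat p-s_\parallel\hat p-\vec s_\perp/\gamma\big),\qquad b\simeq0.99 . \tag{19}
$$

We average over directions and momenta and keep the leading term in $\mu_\nu$ that depends on $\vec\Pi$. The rate factor of Ref. [5] becomes

$$
A_{\rm eff,D}=1+\sum_i|U_{ei}|^2\langle v_i\cos\theta_i\rangle_T-b\,\vec\Pi\cdot\sum_i|U_{ei}|^2\vec M_i,\qquad
\vec M_i=\big\langle\vec{\mathcal P}_i/\gamma_i\big\rangle_T . \tag{20}
$$

The second term is the helicity effect. For a relativistic lightest neutrino, Eq. (12) shows that the cosmic field produces a given change in it with a moment about 80 times smaller than previously estimated. For $m_\nu=0.05$ eV, however, the whole term is only 0.01. The third term has no such suppression, and it reverses with the target polarization.

From Eq. (3), the Milky Way contributes

$$
\vec M_g=\frac{\pi^2}{9\zeta(3)}\,\frac{m_\nu}{T_{\nu0}}\,\mu_\nu\vec{\mathcal A}
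=4.9\times10^{13}\,m_{-2}\,\frac{\mu_\nu}{\mu_B}\,\frac{\vec{\mathcal A}}{\mu{\rm G\,kpc}} . \tag{21}
$$

For $m_\nu=0.05$ eV and $\mathcal A=1\,\mu$G kpc, a 1% modulation requires $\mu_\nu=4\times10^{-17}\mu_B$. If the rms line integral of $\vec B_\perp$ is $10\,\mu$G kpc, the rms rotation is then 0.13, within the perturbative range, and the unpolarized rate changes by only $4\times10^{-5}$.

For nonrelativistic neutrinos in a nonhelical scale-invariant field, the thermal average [21] of Eq. (16) gives

$$
M_{c,\rm rms}\gtrsim5\kappa\simeq4\times10^{17}\,\frac{\mu_\nu}{\mu_B}\,\frac{\Delta_B}{0.1\,{\rm nG}} . \tag{22}
$$

In the inverted hierarchy, two states of mass near 0.05 eV supply 98% of the rate, and their standard model moment is $1.6\times10^{-20}\mu_B$. For $\Delta_B=0.1$ nG the modulation is then about 0.7%, whereas the helicity term changes by $10^{-5}$.

These effects are not within reach of planned experiments. A 100 g target would capture about four Dirac neutrinos per year [3]. Density perturbations also modulate the polarized rate, by an estimated $\pm8\%$ at 0.05 eV [22], and a smaller magnetic signal could be identified only after subtracting them. We have further neglected gravitational bending [6] and the motion of the Galaxy through the background. The latter corrects Eq. (21) at relative order $2\times10^{-3}/v$, roughly 25% at 0.05 eV and 5% at 0.01 eV.

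In summary, relic neutrino spins rotate coherently in a large-scale primordial field, with a mean square angle given by Eqs. (9)–(11) that is far above the random-walk estimate. The rotation also leaves the neutrino background with a net polarization, given by Eqs. (3), (14), and (18). This polarization changes the capture rate at first order in the moment, for the slow neutrinos whose capture peak is easiest to resolve. Evaluating $\vec{\mathcal A}$ in current Galactic field models, and including gravitational bending in Eq. (2), would give the direction of the galactic signal and sharpen its magnitude.

---

[1] S. Weinberg, Phys. Rev. **128**, 1457 (1962).

[2] E. Baracchini et al. (PTOLEMY), arXiv:1808.01892.

[3] A. J. Long, C. Lunardini, and E. Sabancilar, JCAP **08**, 038 (2014).

[4] K. Fujikawa and R. Shrock, Phys. Rev. Lett. **45**, 963 (1980).

[5] G. Baym and J.-C. Peng, Phys. Rev. Lett. **126**, 191803 (2021); arXiv:2012.12421.

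[6] G. Baym and J.-C. Peng, Phys. Rev. D **103**, 123019 (2021).

[7] K. K. Liao and G. R. Farrar, arXiv:2303.15562.

[8] M. Lisanti, B. R. Safdi, and C. G. Tully, Phys. Rev. D **90**, 073006 (2014). For helicity $s_\parallel=\pm1$, their rate integrated over electron directions is Eq. (19) with $\vec s_\perp=0$.

[9] A. K. Alok, T. J. Chall, N. R. S. Chundawat, and A. Mandal, arXiv:2311.04087. For a physical field falling as $a^{-2-n}$, with $n\ge1/2$, their cycle count is $\kappa/\pi n$, with $\kappa$ evaluated at decoupling.

[10] B. W. Lynn, Phys. Rev. D **23**, 2151 (1981); S. L. Shapiro and I. Wasserman, Nature **289**, 657 (1981); M. Fukugita, D. Nötzold, G. Raffelt, and J. Silk, Phys. Rev. Lett. **60**, 879 (1988).

[11] K. Enqvist, A. I. Rez, and V. B. Semikoz, hep-ph/9408255; P. Elmfors, K. Enqvist, G. Raffelt, and G. Sigl, hep-ph/9703214; A. J. Long and T. Vachaspati, arXiv:1504.03319. Fields with much power on small scales can be more tightly constrained than the large-scale fields considered here.

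[12] P. Elmfors, D. Grasso, and G. Raffelt, Nucl. Phys. B **479**, 3 (1996); hep-ph/9605250. See Eqs. (7) and (13)–(21).

[13] E. Aprile et al. (XENON), Phys. Rev. Lett. **129**, 161805 (2022).

[14] R. Jansson and G. R. Farrar, Astrophys. J. **757**, 14 (2012).

[15] D. Nötzold and G. Raffelt, Nucl. Phys. B **307**, 924 (1988).

[16] We take $Y_e=0.87$, $Y_n=0.13$, $Y_\nu=0$, $p=\langle p\rangle_T$, and $|U_{ei}|^2=0.68,\ 0.30,\ 0.02$. Then $u_T=0.29,\ 0.25,\ 0.21$ kpc and $z\simeq2,\ 0.8,\ -0.2$. Equation (8) gives $u_*\simeq0.6,\ 0.2,\ 0.2$ kpc and $\chi\simeq2.3,\ 0.7,\ -0.8$; at $z=2$ its right side is $-0.71+2.31i$. We have neglected $e^\pm$ annihilation and the variation of $Y_n$, which we estimate to shift $\ln u_*$ by a few tenths. A neutrino asymmetry with $|c_i|\gg1$ gives $u_*=1.9\,|c_i|$ kpc, and so lowers the results logarithmically as long as $ku_*\ll1$.

[17] R. Banerjee and K. Jedamzik, Phys. Rev. D **70**, 123003 (2004); R. Durrer and A. Neronov, Astron. Astrophys. Rev. **21**, 62 (2013).

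[18] P. A. R. Ade et al. (Planck), Astron. Astrophys. **594**, A19 (2016).

[19] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944), Sec. 13.4.

[20] Yu. N. Demkov, Sov. Phys. JETP **18**, 138 (1964).

[21] For two momenta with path lengths $D'\le D$, the last member of Eq. (15) is replaced by $\frac14(D'/D)(r/D)(r'/D')$. For nonrelativistic neutrinos $D$ is approximately proportional to $p^{1/2}$, and $\ln p$ has thermal variance 0.35. Jensen's inequality then gives $\langle D'/D\rangle_T\gtrsim\exp(-\frac12\sqrt{0.70})=0.66$. The thermal average thus multiplies the bound (16) by no less than about 0.8.

[22] C. G. Tully and G. Zhang, JCAP **06**, 053 (2021); arXiv:2103.01274.
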